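\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\title{A short construction of a weakly tight family from $\fs\le\fb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that $\fs\le\fb$ implies the existence of a weakly tight almost disjoint family of size $\fc$. This is the theorem of Raghavan and Stepr\=ans, in the stronger form due to Mildenberger, Raghavan and Stepr\=ans. One gluing lemma, applied first to points and then to infinite sets, replaces the two tree constructions of the earlier proof.
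\end{abstract}

\maketitle

\section{Introduction}

A family $\A$ of infinite subsets of $\omega$ is \emph{almost disjoint} if any two distinct members have finite intersection. A set $X\subseteq\omega$ is \emph{$\A$-positive} if it cannot be covered by a finite set and finitely many members of $\A$. Following Hru\v s\'ak and Garc\'ia Ferreira \cite{HG}, we call $\A$ \emph{weakly tight} if, whenever $X_0,X_1,\dots$ are $\A$-positive, some member of $\A$ has infinite intersection with $X_n$ for infinitely many $n$.

A set $S$ \emph{splits} $X$ if $X\cap S$ and $X\setminus S$ are both infinite. The cardinal $\fs$ is the least size of a \emph{splitting family}, that is, a family such that every infinite subset of $\omega$ is split by one of its members. The cardinal $\fb$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination. We write $\fc=2^{\aleph_0}$. The almost disjointness number $\fa$ and the dominating number $\fd$ (see \cite{Bl}) appear only in this introduction.

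\begin{theorem}
If $\fs\le\fb$, then there is a weakly tight family $\A$ of size $\fc$. In fact, whenever $X_0,X_1,\dots$ are $\A$-positive, there is $A\in\A$ such that
\begin{equation}\tag{$*$}\label{goal}
A\subseteq\bigcup_n X_n\quad\text{and}\quad A\cap X_n\text{ is infinite for infinitely many }n.
\end{equation}
\end{theorem}

Taking all the $X_n$ equal shows that every positive set contains a member of $\A$. So $\A$ is also maximal and completely separable.

\subsection*{Previous results}
Raghavan and Stepr\=ans \cite[Theorems 5, 13 and 16]{RS} constructed a weakly tight family of size $\fc$ under each of three hypotheses: $\fs_{\omega,\omega}\le\fb$; $\fs<\fb$; and $\fs=\fb$ together with a PCF-type principle that holds below $\aleph_\omega$. Here $\fs_{\omega,\omega}$ is the least size of a family in which, for any infinite sets $X_0,X_1,\dots$, there is a set $S$ such that each of $S$ and $\omega\setminus S$ has infinite intersection with $X_n$ for infinitely many $n$. Trivially $\fs\le\fs_{\omega,\omega}$. The Theorem therefore contains all three results, including the cases $\fs\le\fb<\aleph_\omega$, $\fb=\fd$ and $\fs=\omega_1$.

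Mildenberger, Raghavan and Stepr\=ans \cite{MRS} later proved $\fs=\fs_{\omega,\omega}$, using the block-splitting families of Kamburelis and W\k{e}glorz \cite{KW}. Combined with the construction in \cite[Section 2]{RS}, this gives the Theorem. That combination is the simplest previous proof I know; see \cite{BGHR} for recent context. The underlying method is due to Balcar, Do\v ck\'alkov\'a and Simon \cite{BDS} and Shelah \cite{Sh}. Related constructions are surveyed in \cite{Gu}.

\subsection*{What is new}
The contribution of this paper is the proof. At each stage, the construction in \cite{RS} uses two different perfect-tree arguments, each with its own verification of almost disjointness.

The first works with positive sets and shows that the family built so far is nowhere maximal. This is \cite[Lemmas 7 and 8]{RS}, adapted from \cite{Sh}, and it is the model for the Main Lemma of \cite{MRS}. It splits positive sets into positive pieces, takes a positive pseudointersection along a branch, covers the errors by members of the family, and applies $\fb\le\fa$. The second works with sequences of disjoint infinite sets. It uses a domination argument at every splitting node, and another at the end.

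We show that \emph{the first argument can be omitted entirely}. The point is that the argument for sequences does not need the terms to be almost disjoint from the family built so far. It is enough that each member of the family has infinite intersection with only finitely many terms, and every positive set trivially contains such a sequence. The resulting gluing lemma (Lemma~\ref{glue}) does both jobs. Gluing points gives nowhere maximality, and gluing infinite sets gives weak tightness.

The remaining argument also becomes simpler. Its perfect tree is built without domination and without reference to the almost disjoint family. A single domination argument then handles the splitting sets and the earlier members together. The two kinds of nodes in \cite{RS}, with their separate invariants, are replaced by one invariant: the members have pairwise disjoint countable \emph{supports}. There is no case distinction on cardinals or cofinalities, and the equality $\fs=\fs_{\omega,\omega}$ is not used.

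We retain from \cite{BDS,Sh,RS} the tree of splitting sets and the use of a perfect subtree to find an unused node. Diagonal refinement of sequences, trimming by a dominating function, and the use of countably many nodes for each member come from \cite{RS}. Lemma~\ref{split} is essentially from \cite{KW}, and the choice of points in Step~1 imitates the usual proof of $\fb\le\fa$. Everything needed is proved below.

\section{Sequences and nodes}

Assume $\fs\le\fb$ from now on. ``Almost all'' means all but finitely many. A \emph{sequence} is a list $C=\langle C_n:n<\omega\rangle$ of infinite subsets of $\omega$, not necessarily disjoint or distinct.

\begin{lemma}\label{split}
There are partitions $\omega=S^0_\xi\cup S^1_\xi$, for $\xi<\fb$, such that for every sequence $C$ some $S^0_\xi$ splits every $C_n$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be a splitting family of size $\fs$, and let $H$ be an unbounded family of $\fb$ strictly increasing functions. Since $\fs\le\fb$, we can list the sets
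\[
\bigcup_{j\in S}[h(j),h(j+1))\qquad(S\in\mathcal S,\ h\in H)
\]
as $S^0_\xi$, $\xi<\fb$. Let $S^1_\xi=\omega\setminus S^0_\xi$.

Given $C$, choose an increasing $g$ such that $[k,g(k))$ meets each of $C_0,\dots,C_k$, for every $k$. Choose $h\in H$ with $h(j)>g^j(j)$ for infinitely many $j$, where $g^j$ is the $j$th iterate. The set
\[
W=\{j:h(j+1)\ge g(h(j))\}
\]
is infinite. Indeed, if $W\subseteq[0,m)$, then $h(j)\le g^{j-m}(h(m))\le g^j(j)$ for all $j\ge h(m)$. Now $[h(j),h(j+1))$ meets $C_n$ whenever $j\in W$ and $j\ge n$. So $h$ and any $S\in\mathcal S$ that splits $W$ give the required set.
\end{proof}

Fix these partitions. A \emph{node} is an element of $2^{<\fb}$, and nodes are ordered by inclusion. For a node $\tau$, let $I_\tau$ be the ideal, possibly improper, generated by the finite sets and the sets $S_\xi^{\tau(\xi)}$ for $\xi<\dom\tau$. Looking at a coordinate where two nodes differ, we see that
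\begin{equation}\label{sep}
\text{if $\sigma$ and $\tau$ are incomparable, there is $Z\in I_\sigma$ with $\omega\setminus Z\in I_\tau$.}
\end{equation}

Each sequence $C$ determines a proper ideal containing the finite sets:
\[
J(C)=\{Z\subseteq\omega: Z\cap C_n\text{ is finite for almost all }n\}.
\]
For sequences $C$ and $D$, write $D\preceq C$ if each $D_n$ is contained in some $C_k$ with $k\ge n$. This relation is reflexive and transitive. It implies $J(C)\subseteq J(D)$, and for that inclusion it suffices that the condition hold for almost all $n$.

\begin{lemma}\label{fresh}
Let $C$ be a sequence and let $T$ be a set of fewer than $\fc$ nodes. Then there are $E\preceq C$ and a node $\tau$ such that $I_\tau\subseteq J(E)$ and no member of $T$ extends or equals $\tau$.
\end{lemma}

\begin{proof}
For any sequence $D$, Lemma~\ref{split} gives a least $\delta<\fb$ such that neither $S^0_\delta$ nor $S^1_\delta$ is in $J(D)$. For each $\xi<\delta$, exactly one of $S^0_\xi,S^1_\xi$ is in $J(D)$. So there is a unique node $\tau(D)$ of length $\delta$ with $I_{\tau(D)}\subseteq J(D)$. By this definition,
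\[
J(D)\subseteq J(D')\quad\text{implies}\quad\tau(D)\subseteq\tau(D').
\]
For each $i<2$, the set $D_n\setminus S^i_\delta$ is infinite for infinitely many $n$. Listing these infinite sets in order gives $D'\preceq D$ with $S^i_\delta\in J(D')$, and hence $\tau(D')\supseteq\tau(D)^\frown i$.

Starting from $C^\emptyset=C$, we can therefore choose sequences $C^u$, for $u\in2^{<\omega}$, with
\[
C^{u^\frown i}\preceq C^u\quad\text{and}\quad\tau(C^{u^\frown i})\supseteq\tau(C^u)^\frown i .
\]
For $x\in2^\omega$, define the diagonal sequence $E^x$ by $E^x_n=C^{x\res n}_n$. If $n\ge m$, then $E^x_n\subseteq C^{x\res m}_k$ for some $k\ge n$. Hence $E^x\preceq C$, and for every $m$ we have $J(C^{x\res m})\subseteq J(E^x)$, so $\tau(C^{x\res m})\subseteq\tau(E^x)$. The $\fc$ nodes $\tau(E^x)$ are thus pairwise incomparable. Each member of $T$ extends or equals at most one of them, so $E=E^x$ and $\tau=\tau(E^x)$ work for some $x$.
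\end{proof}

\section{The gluing lemma}

A set $N$ of nodes is a \emph{support} of $B\subseteq\omega$ if
\[
B\in I_\sigma\quad\text{for every node $\sigma$ that is incomparable with all members of $N$.}
\]

Let $\A$ be an almost disjoint family of size less than $\fc$ whose members have pairwise disjoint countable supports $N_A$, $A\in\A$. Put $T=\bigcup_{A\in\A}N_A$, so that $|T|<\fc$. Call $B\subseteq\omega$ \emph{admissible} if it has finite intersection with every member of $\A$ and has a countable support disjoint from $T$. Finite sets are admissible, with empty support. Subsets of admissible sets are admissible.

\begin{lemma}[Gluing]\label{glue}
If $C$ is a sequence with $\A\subseteq J(C)$, then there is $D\preceq C$ such that $\bigcup_nB_n$ is admissible whenever each $B_n$ is an admissible subset of $D_n$.
\end{lemma}

\begin{proof}
Take $E$ and $\tau$ from Lemma~\ref{fresh}. If $A\in\A\setminus I_\tau$, then $N_A$ contains a node comparable with $\tau$. By the choice of $\tau$, that node is a proper initial segment of $\tau$. Since the supports are disjoint, $|\A\setminus I_\tau|\le|\dom\tau|$. Thus
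\[
\F=(\A\setminus I_\tau)\cup\{S_\xi^{\tau(\xi)}:\xi<\dom\tau\}
\]
has size less than $\fb$. Also $\F\subseteq J(E)$, because $\A\subseteq J(C)\subseteq J(E)$ and $I_\tau\subseteq J(E)$.

For each $F\in\F$, choose $f_F\in\omega^\omega$ with $F\cap E_n\subseteq[0,f_F(n))$ for almost all $n$. Let $f$ eventually dominate the identity and every $f_F$, and put $D_n=E_n\setminus[0,f(n))$. Then $D\preceq C$. The sets that are disjoint from $D_n$ for almost all $n$ form an ideal containing $\F$ and the finite sets. Therefore
\begin{equation}\label{avoid}
\text{every member of $\A\cup I_\tau$ is disjoint from $D_n$ for almost all $n$.}
\end{equation}

Now let $B=\bigcup_nB_n$, where $B_n\subseteq D_n$ is admissible, with a countable support $M_n$ disjoint from $T$. By \eqref{avoid}, each $A\in\A$ meets $B_n$ for only finitely many $n$. Each of these intersections is finite, so $A\cap B$ is finite.

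The set $M=\{\tau\}\cup\bigcup_nM_n$ is countable and disjoint from $T$. To see that it supports $B$, let $\sigma$ be incomparable with all its members. Then every $B_n$ is in $I_\sigma$. By \eqref{sep} and \eqref{avoid}, a single set $Z\in I_\sigma$ contains $D_n$ for almost all $n$. So $B\subseteq Z\cup B_0\cup\dots\cup B_m$ for some $m$, and $B\in I_\sigma$.
\end{proof}

\section{Proof of the Theorem}

In Steps 1 and 2, the family $\A$ and its supports are as in the previous section.

\medskip\noindent
\textbf{Step 1.} \emph{Every $\A$-positive set $X$ has an infinite admissible subset.}

If $X$ has infinite intersection with infinitely many distinct members $P_0,P_1,\dots$ of $\A$, put $C_n=X\cap P_n$. Otherwise, remove from $X$ the finitely many members of $\A$ that have infinite intersection with it. The remainder is infinite because $X$ is positive; let every $C_n$ equal this remainder. In both cases $\A\subseteq J(C)$. Take $D$ from Lemma~\ref{glue} and choose distinct points $d_n\in D_n$. Singletons are admissible, so $\{d_n:n<\omega\}\subseteq X$ is admissible.

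\medskip\noindent
\textbf{Step 2.} \emph{If $X_0,X_1,\dots$ are $\A$-positive, then some admissible set $A$ satisfies \eqref{goal}.}

By Step 1, choose infinite admissible sets $C_n\subseteq X_n$. Again $\A\subseteq J(C)$, so take $D$ from Lemma~\ref{glue}. Each $D_n$ is an infinite subset of some $C_k$ with $k\ge n$, and in particular is admissible. Hence $A=\bigcup_nD_n$ is admissible and satisfies \eqref{goal}.

\medskip\noindent
\textbf{Step 3.} \emph{The recursion.}

We choose pairwise almost disjoint infinite sets $A_\alpha$, $\alpha<\fc$, with pairwise disjoint countable supports. Begin with a partition $\{A_n:n<\omega\}$ of $\omega$ into infinite sets. As the support of $A_n$ take the set of all nodes of length $n$. This is a support vacuously, since every node is comparable with a node of length $n$.

List all sequences as $\langle X^\alpha:\omega\le\alpha<\fc\rangle$. At stage $\alpha\ge\omega$, let $\A_\alpha=\{A_\beta:\beta<\alpha\}$. If every term of $X^\alpha$ is $\A_\alpha$-positive, apply Step 2 to $\A_\alpha$ and $X^\alpha$. Otherwise apply it to $\A_\alpha$ and the constant sequence with value $\omega$; the set $\omega$ is positive because $\A_\alpha$ is infinite and almost disjoint. Let $A_\alpha$ be the resulting infinite set. Since it is admissible, it is almost disjoint from all earlier sets, and we can give it a countable support disjoint from all earlier supports.

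The family $\{A_\alpha:\alpha<\fc\}$ is almost disjoint and has size $\fc$. Any sequence of sets that are positive for this family is some $X^\alpha$. Its terms are then $\A_\alpha$-positive, so $A_\alpha$ satisfies \eqref{goal} for that sequence. \qed

\end{document}
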